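# The Query Complexity of Heavy-Tailed Sampling: Fixed vs. Random Budgets

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how the number of first-order queries needed to sample a smooth density with tail index $\nu$ depends on the total variation error $\varepsilon$. The targets satisfy the weighted Poincaré inequality of the Cauchy family, and a warm start is given. With a fixed query budget, the complexity is $\varepsilon^{-2/\nu}$, up to a correction in the exponent that vanishes as the dimension grows. If only the expected number of queries is charged, it is $\tilde\Theta(\varepsilon^{1-2/\nu})$ for $\nu<2$ and $\mathrm{polylog}(1/\varepsilon)$ for $\nu\ge2$. The lower bounds hold for all algorithms. The upper bounds come from a Gaussian proximal sampler with a position-dependent covariance and clock, whose cost is the *average* of a local condition number. We also show that a weak Poincaré inequality permits no such gain, and that under a fractional Poincaré inequality, implementing the restricted stable oracle can take exponentially many queries in the dimension.

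## 1 Introduction

Densities with polynomial tails arise from weakly informative priors (Gelman et al., 2008), robust regression, and models with unknown scale parameters. They violate the Poincaré inequality, on which the theory of *high-accuracy* sampling rests. A sampler is high-accuracy if its cost is polylogarithmic in $1/\varepsilon$.

He et al. (2024) studied this difficulty through the proximal sampler. On the generalized Cauchy density $\pi_\nu\propto(1+|x|^2)^{-(d+\nu)/2}$, they showed that the Gaussian proximal sampler needs $\tilde\Omega(\varepsilon^{-2/\nu})$ iterations. They also showed that an $\alpha$-stable version needs only $O(\log(1/\varepsilon))$ iterations under a fractional Poincaré inequality.

These results do not give the cost of heavy-tailed sampling. The lower bound concerns one algorithm, and the upper bound counts calls to an idealized oracle. The cost bound for the proposed implementation of that oracle contains an exponential moment $\mathbb E\exp(L|y|^\beta)$ of a point $y$ with Cauchy tails, which is infinite. We therefore count evaluations of the potential and its gradient, and ask:

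> **Q1.** Is the $\varepsilon^{-2/\nu}$ barrier a property of one sampler, or of the problem?
>
> **Q2.** Which heavy-tailed targets can be sampled to high accuracy at a cost polynomial in the dimension?

The barrier turns out to apply to every algorithm with a fixed budget. A random running time breaks it, and Gaussian steps suffice for this.

| Poincaré inequality | Fixed budget | Expected queries |
|---|---|---|
| Weighted, $\nu\ge2$ | $\varepsilon^{-2/\nu+o(1)}$ | $\mathrm{polylog}(1/\varepsilon)$ |
| Weighted, $\nu<2$ | $\varepsilon^{-2/\nu+o(1)}$ | $\tilde\Theta(\varepsilon^{1-2/\nu})$ |
| Weak | $\varepsilon^{-2/\nu+o(1)}$ | $\varepsilon^{-2/\nu+o(1)}$ |
| Fractional | $\Omega(2^d)$ at $\varepsilon=1/4$ | $\Omega(2^d)$ at $\varepsilon=1/4$ |

*Table 1: Query complexity from a warm start, for potentials with bounded first and second derivatives (Theorems 2.1 and 2.2, Corollary 3.1). The $o(1)$ terms vanish as $d\to\infty$.*

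Our contributions are as follows.

- *Lower bounds for all algorithms.* Section 2 answers **Q1**, and also covers potentials whose derivatives decay at a polynomial rate. It further shows that the stable oracle has no efficient implementation under the fractional Poincaré inequality alone. At that level of generality, this answers open problem (i) of He et al. (2024) negatively.
- *A matching sampler.* Section 3 answers **Q2** with a proximal sampler for weighted Poincaré inequalities, including matrix-valued weights. It reduces heavy-tailed sampling to log-concave sampling with condition number 2. This supplies the sampler sought in their open problem (iii), without requiring the transition density of any diffusion.

**Related works.** The proximal sampler is due to Lee et al. (2021), and was analyzed under isoperimetry by Chen et al. (2022). Its Riemannian version (Guan et al., 2025) is built on heat kernels. For light tails, Chen et al. (2026) obtain high accuracy with $\tilde O(d^{1/5})$ queries. Guo et al. (2026), building on OpenAI (2026), obtain subpolynomial bounds. We use these algorithms as subroutines.

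For heavy tails, Chandrasekaran et al. (2009), Mousavi-Hosseini et al. (2023) and He et al. (2023) give bounds polynomial in $1/\varepsilon$. Milinanni et al. (2026) prove polynomial mixing of projection samplers on convex measures at fixed accuracy.

Speeding up a process in the tails is an established idea; see Roberts and Stramer (2002), Li et al. (2023), Bertazzi and Vasdekis (2025), Zhou (2025), and Mijatović and Niraj (2026). Our clock is a time change of this kind. Those works study convergence in the changed clock or the efficiency of ergodic averages. We bound the oracle cost of one accurate sample and prove that its dependence on $\varepsilon$ is optimal.

Hidden bumps are a standard source of sampling lower bounds (Chewi et al., 2023; He and Zhang, 2025). Zhou and Suzuki (2026) prove lower bounds under a log-Sobolev inequality. We are not aware of earlier bounds for all algorithms under the three inequalities in Table 1.

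## 2 Lower Bounds for Arbitrary Algorithms

Throughout, $d\ge2$, $\pi\propto e^{-V}$ with $V\in C^2(\mathbb R^d)$, $\langle x\rangle=(1+|x|^2)^{1/2}$, and $\operatorname{osc}f=\sup f-\inf f$.

**Oracle model.** A query at $x$ returns $V(x)$ and $\nabla V(x)$. The normalizing constant is unknown. The algorithm may draw free samples from an $M$-warm start, meaning a density $\rho_0\le M\pi$. It is $\varepsilon$-accurate on a class if its output is within $\varepsilon$ of the target in total variation for every member of the class. Its *expected cost* is the largest expected number of queries over the class. It has *fixed budget* $q$ if no run makes more than $q$ queries.

**Assumption 2.1.** For some $\nu>0$, $\gamma\in[0,1]$ and $B\ge1$, and for all $x$ and $t>0$,
$$|\nabla V(x)|\le B\langle x\rangle^{-\gamma},\qquad \|\nabla^2V(x)\|\le B\langle x\rangle^{-2\gamma},\qquad \pi(|x|>t)\le Bt^{-\nu}.$$

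The case $\gamma=0$ is ordinary global smoothness, and $\pi_\nu$ has $\gamma=1$. We write $p=2(1-\gamma)$.

**Definition 2.1.** The class $\mathcal P_{\nu,\gamma}(B)$ consists of the targets that satisfy Assumption 2.1 and, for all bounded $f\in C^1$, the *weighted* Poincaré inequality
$$\operatorname{Var}_\pi f\le B\int\langle x\rangle^2|\nabla f|^2\,d\pi.\tag{1}$$
The class $\mathcal P^{\rm weak}_\nu(B)$ consists of those that satisfy Assumption 2.1 with $\gamma=0$ and the *weak* Poincaré inequality
$$\operatorname{Var}_\pi f\le Br^{-2/\nu}\int|\nabla f|^2\,d\pi+r\,(\operatorname{osc}f)^2\qquad\text{for all }r\in(0,1).\tag{2}$$

For all $d\ge1$ and $\nu>0$, the density $\pi_\nu$ satisfies (1) with a constant depending only on $\nu$ (Huguet, 2024). Given the tail bound, (1) implies (2) with a larger constant (Lemma A.1).

**Theorem 2.1.** *Fix $d\ge2$, $\nu>0$ and $\gamma\in[0,1)$. There is a constant $B$ for which the following hold as $\varepsilon\to0$, even if only targets with $\pi_\nu\le2\pi$ are considered and $\rho_0=\pi_\nu$.*

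1. *Every $\varepsilon$-accurate algorithm on $\mathcal P_{\nu,\gamma}(B)$ has expected cost $q$ with $q+1\ge\tilde\Omega(\varepsilon^{1-p/\nu})$.*
2. *If such an algorithm has fixed budget $q$, then $q+1\ge\tilde\Omega(\varepsilon^{-p/\nu+1/\lfloor d/2\rfloor})$.*
3. *Every $\varepsilon$-accurate algorithm on $\mathcal P^{\rm weak}_\nu(B)$ has expected cost $q$ with $q+1\ge\tilde\Omega(\varepsilon^{-2/\nu+(\nu+2)/(d+\nu)})$.*

*Here $\tilde\Omega$ hides powers of $\log(1/\varepsilon)$ and constants depending on $d,\nu,\gamma$.*

**The stable oracle.** For $\alpha\in(0,2)$, let
$$\ell(u)=\frac{2^\alpha\Gamma((d+\alpha)/2)}{\pi^{d/2}|\Gamma(-\alpha/2)|}\,|u|^{-d-\alpha}.$$
The $\alpha$-fractional Poincaré inequality with constant $C_{\rm FPI}$ states that
$$\operatorname{Var}_\pi f\le C_{\rm FPI}\iint(f(u)-f(x))^2\ell(u-x)\,du\,\pi(dx).$$
Given $y$, the restricted $\alpha$-stable oracle with step $\eta$ samples the density proportional to $\pi(x)p^{(\alpha)}_\eta(x-y)$, where $p_\eta^{(\alpha)}$ is the isotropic stable density at time $\eta$.

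**Theorem 2.2.** *For each $\alpha\in(0,2)$ there is a constant $C$ with the following property. For every $d\ge2$ there is a family of targets satisfying*
$$|\nabla V|\le Cd/\langle x\rangle,\qquad\|\nabla^2V\|\le Cd/\langle x\rangle^2,\qquad \pi_\alpha\le2\pi,\qquad C_{\rm FPI}\le Cd^{2\alpha},$$
*on which every $1/4$-accurate algorithm has expected cost at least $(2^{d-3}-1)/8$.*

**Corollary 2.1.** *Let $k=\lceil3(1+Cd^{2\alpha}/\eta)\rceil$. Suppose a procedure implements the restricted $\alpha$-stable oracle on this family, for every $y$, with total variation error at most $1/(8k)$. Then its worst-case expected cost is at least $(2^{d-3}-1)/(8k)$.*

*Proof.* Theorem 3.1 of He et al. (2024) states that $k$ exact steps of the stable proximal sampler multiply the $\chi^2$-divergence by at most $e^{-k\eta/(C_{\rm FPI}+\eta)}$. Starting from $\pi_\alpha$, the divergence is at most 1, so the final error is at most $e^{-3/2}/2<1/8$. Inexact calls add at most $1/8$. Now apply Theorem 2.2. ∎

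Both theorems are proved in Appendix A.

## 3 The Clocked Proximal Sampler

The sampler takes two known functions as input. A metric $G(x)\succ0$ describes the local smoothness of $V$, and a clock rate $\kappa(x)$ acts as a local condition number. Write $|u|_x^2=u^\top G(x)u$ and $|v|_{x,*}^2=v^\top G(x)^{-1}v$. For symmetric matrices, $\pm A\preceq A'$ means $-A'\preceq A\preceq A'$.

**Assumption 3.1.** The metric $G$ is $C^2$, and for all $x$ and $u$,
$$\pm DG(x)[u]\preceq|u|_x\,G(x),\qquad \pm D^2G(x)[u,u]\preceq|u|_x^2\,G(x),$$
$$|\nabla V(x)|_{x,*}\le d,\qquad \pm\nabla^2V(x)\preceq d\,G(x).$$

**Assumption 3.2.** The function $\kappa\ge1$ is continuous and $\pi(\kappa):=\int\kappa\,d\pi<\infty$. Whenever $|y-x|_x\le1/10$, we have $1/2\le\kappa(y)/\kappa(x)\le2$. For some $r\ge0$ and all bounded $f\in C^1$,
$$\operatorname{Var}_\pi f\le\frac1d\int\kappa\,|\nabla f|_{x,*}^2\,d\pi+r\,(\operatorname{osc}f)^2.$$

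For example, if $G=(L/d)I$, $r=0$ and $\kappa$ is constant, then $\kappa$ is the usual product of the smoothness and Poincaré constants.

Fix a smooth $\chi:[0,\infty)\to[0,1]$ that equals 1 on $[0,1]$ and 0 on $[4,\infty)$. Let $\delta$ be a small absolute constant, and set $h=\delta^3/d$ and $\Delta(x,y)=|y-x|_x^2$. The forward step is the softly truncated Gaussian
$$J(x,y)=\frac{\sqrt{\det G(x)}}{Z\,(2\pi h)^{d/2}}\;e^{-\Delta(x,y)/2h}\;\chi\big(\Delta(x,y)/\delta^2\big)^2 .$$
The normalizer is $Z=\mathbb E\,\chi(h|\xi|^2/\delta^2)^2$ with $\xi\sim\mathcal N(0,I)$. It does not depend on $x$, and $Z\ge1-\delta$ by Markov's inequality. The backward step samples $\pi_y(x)\propto\pi(x)J(x,y)$.

> **Algorithm 1 (Clocked proximal sampler).** Input: $x\sim\rho_0$ and a horizon $T$. Set $t=0$ and repeat:
> 1. Add to $t$ an exponential variable of rate $2\kappa(x)$. If $t>T$, return $x$.
> 2. Draw $y\sim J(x,\cdot)$.
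> 3. With probability $\kappa(y)/(2\kappa(x))$, replace $x$ by a sample from $\pi_y$.

Only step 3 queries $V$. A run that stays in the bulk is short, and the rare run that reaches the far tails takes many steps there.

### 3.1 Convergence guarantees

Let $X_t$ be the state at time $t$, and let $\rho_t$ be its law. The results of this subsection and the next are proved in Appendix B.

**Theorem 3.1.** *Suppose Assumptions 3.1 and 3.2 hold and $\rho_0\le M\pi$. For an absolute constant $c\in(0,1/2]$,*
$$\mathrm{TV}(\rho_T,\pi)\le M\big(\tfrac14e^{-cT}+2r\big),\qquad \chi^2(\rho_T|\pi)\le e^{-2cT}\chi^2(\rho_0|\pi)+2rM^2 .$$
*The expected number of times step 2 is executed is*
$$2\int_0^T\mathbb E\kappa(X_t)\,dt\le2T\min\{M\pi(\kappa),\ \sup\kappa\}.$$

### 3.2 Implementation and query complexity

Call a potential $U\in C^2(\mathbb R^d)$ *standard* if $\frac12I\preceq\nabla^2U\preceq I$ and $|\nabla U(0)|^2\le d/2$. Let $Q(d,\epsilon)$ be the expected cost of sampling $e^{-U}$ to total variation error $\epsilon$, for standard $U$. We use the following published bounds.

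- $Q=O\big((d+\log\frac1\epsilon)^{1/5}\log^{13/2}\frac d\epsilon\big)$ (Chen et al., 2026, Theorem 1.1).
- $Q\le C_\zeta(d+1/\epsilon)^\zeta$ for every $\zeta>0$ (Guo et al., 2026).
- A fixed budget of $\sqrt d\,\mathrm{polylog}(d/\epsilon)$ suffices (Altschuler and Chewi, 2024), after locating the mode by gradient descent.

**Proposition 3.1.** *Under Assumption 3.1, for every $y$, the density $\pi_y$ can be sampled exactly by rejection from an affine image of a standard density. The acceptance probability is at least $1/2$. A query to the standard potential costs one query to $V$.*

**Theorem 3.2.** *In the setting of Theorem 3.1, let $\varepsilon\le1/2$, $r\le\varepsilon/(8M)$ and $T=c^{-1}\log(M/\varepsilon)$. Let $S$ be a known upper bound on $\int_0^T\mathbb E\kappa(X_t)\,dt$, such as $T\min\{M\pi(\kappa),\sup\kappa\}$. Then Algorithm 1 has an $\varepsilon$-accurate implementation with expected cost*
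$$O(S)\cdot Q\big(d,\lceil16S/\varepsilon\rceil^{-2}\big)=\tilde O(Sd^{1/5}).$$
*If $\kappa$ is bounded, it also has one with fixed budget $\tilde O(T\sqrt d\,\sup\kappa)$.*

**Corollary 3.1.** *Fix $\nu>0$ and $\gamma\in[0,1]$, and suppose an $M$-warm start is given. The following costs suffice for $\varepsilon$-accuracy, where $\tilde O$ hides factors polynomial in $d$, $B$, $M$ and $\log(1/\varepsilon)$.*

1. *On $\mathcal P_{\nu,\gamma}(B)$, expected cost $\tilde O(\varepsilon^{-\max\{p/\nu-1,\,0\}})$.*
2. *On $\mathcal P_{\nu,\gamma}(B)$, fixed budget $\tilde O(\varepsilon^{-p/\nu})$.*
3. *On $\mathcal P^{\rm weak}_\nu(B)$, fixed budget $\tilde O(\varepsilon^{-2/\nu})$.*

Together with Theorem 2.1, this shows that in every dimension $d\ge2$, **high accuracy in expected cost is possible on the weighted class if and only if $\nu\ge2(1-\gamma)$.** For $\gamma<1$ and large $d$, it is impossible with a fixed budget.

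The warm start can be dropped for dissipative targets.

**Proposition 3.2.** *Fix $\nu>2$. Suppose $\pi\in\mathcal P_{\nu,0}(B)$ and $\langle x,\nabla V(x)\rangle\ge d+\nu$ for $|x|\ge B$. Starting from the uniform distribution on the unit ball, an expected cost of $\mathrm{poly}(d,B,\log(1/\varepsilon))$ suffices for $\varepsilon$-accuracy.*

### 3.3 Illustrative examples

**Cauchy-type targets.** Suppose $|\nabla V|=O(d/\langle x\rangle)$, $\|\nabla^2V\|=O(d/\langle x\rangle^2)$, and (1) holds with constant $O(1)$. This includes $\pi_\nu$ for every fixed $\nu>0$. Take $G=K\langle x\rangle^{-2}I$ with $K=O(1)$, and a constant clock $\kappa=O(d)$. The expected cost is $\tilde O(d^{6/5}\log(M/\varepsilon))$, so even an exponentially large $M$ gives a polynomial bound.

For comparison, the high-accuracy bound of He et al. (2024) for their $\alpha=1$ sampler needs $\nu\ge1$ and has a factor $d^{9/2}$ in the iteration count. The bounds of Milinanni et al. (2026) for fixed $\nu$ need $\nu>1$ and exceed $d^2$ at constant accuracy.

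**Convex measures.** Let $\pi\propto\varphi^{-(d+\nu)}$ with $\varphi$ convex and $\nu>2$. Suppose $\|\nabla^2V\|\le L$ and $|\nabla V|^2\le dL$, and let $\sigma^2=\mathbb E|X|^2$. Bobkov and Ledoux (2009) give
$$\operatorname{Var}_\pi f\le C_\nu\int(\sigma^2+|x|^2)|\nabla f|^2d\pi,$$
and we may take $C_\nu\ge1$. Choose $G=(L/d)I$ and $\kappa=C_\nu L(\sigma^2+|x|^2)$. This clock varies slowly enough, because $d=\mathbb E\langle X,\nabla V(X)\rangle\le\sigma\sqrt{dL}$. From an $O(1)$-warm start, the expected cost is $\tilde O(L\sigma^2d^{1/5})$, with polylogarithmic dependence on $\varepsilon$.

## 4 Overview of Proof Techniques

**Lower bounds.** At radius $R$, the density $\pi_\nu$ has mass about $R^{-\nu}$, and (1) allows a local relaxation time of $R^2$. This leaves room to hide nearly that much mass in one of about $R^p$ tubes of codimension two. An algorithm must find the tube with probability about $\varepsilon\approx R^{-\nu}$, which costs $\varepsilon R^p$ queries on average. For fixed budgets we nest $j$ tubes, each invisible from outside the previous one. The relaxation time changes only by a constant factor, while the chance of success with $q$ queries falls to about $(q/R^p)^j$.

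**Upper bounds.** A test function becomes smooth after one backward and one forward step, and the Cramér–Rao inequality bounds its gradient by the Dirichlet form of the sampler. Smoothing arguments of this type, including the use of Cramér–Rao, also appear in arXiv:2612.42881. In our construction the clock enters only through $\kappa(y)$. It therefore compensates for the weight without changing the backward step, and its cost is an average. Reversibility then gives a total variation error of order $r$ rather than $\sqrt r$, which the sharp exponents require.

## 5 Discussion

For the classes studied here, the cost of heavy-tailed sampling is governed by the average of the local condition number when expected queries are counted. Under a fixed budget, it is governed by the upper $\varepsilon$-quantile of that number. Several limitations remain.

(i) The metric and clock must be known. When $\kappa$ is unbounded, we need a warm start or a drift condition.

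(ii) Parts 2 and 3 of Theorem 2.1 match the upper bounds only as $d\to\infty$. The optimal joint dependence on $d$ and $\varepsilon$ is open.

(iii) The implemented sampler is analyzed in total variation. Our $\chi^2$ guarantee is for the exact process.

## Appendix A. Proofs of the Lower Bounds

We write $\mathbb B(z,a)$ for the closed ball of radius $a$ about $z$.

**Lemma A.1.** *If $\pi$ satisfies (1) and $\pi(|x|>t)\le Bt^{-\nu}$, then for all $R\ge1$,*
$$\operatorname{Var}_\pi f\le4B\int\min\{\langle x\rangle^2,5R^2\}\,|\nabla f|^2d\pi+82B^2R^{-\nu}(\operatorname{osc}f)^2 .$$

*Proof.* Assume $\inf f=0$. Take a smooth $\zeta$ with values in $[0,1]$ that equals 1 on $\mathbb B(0,R)$, vanishes outside $\mathbb B(0,2R)$, and has $|\nabla\zeta|\le2/R$. Then
$$\operatorname{Var}_\pi f\le2\operatorname{Var}_\pi(f\zeta)+2(\operatorname{osc}f)^2\pi(|x|>R).$$
Apply (1) to $f\zeta$. Use $\langle x\rangle^2\le5R^2$ on the support of $\zeta$, and $\nabla\zeta=0$ on $\mathbb B(0,R)$. ∎

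### A.1 Nested tubes

In this subsection and the next, constants depend on $d,\nu,\gamma$.

Fix integers $k\ge2$ and $j\ge1$ with $jk\le d$. Split $x=(x_0,x_1,\dots,x_j)$, where $x_1,\dots,x_j\in\mathbb R^k$ and $x_0\in\mathbb R^{d-jk}$. For large $R$, put
$$n=\log R,\qquad w=nR^\gamma,\qquad w_i=2^{j-i}w,\qquad R_i=2^{j-i+2}R .$$
Let $\mathcal Z\subset\{z\in\mathbb R^k:2R\le|z|\le3R\}$ be a set of $N\asymp(R/w)^k$ points with pairwise distances greater than $4w_1$. For $z\in\mathcal Z^j$ and $1\le i\le j$, define
$$\psi_i(x)=\prod_{1\le l\le i}\chi\Big(\frac{|x_l-z_l|^2}{w_i^2}\Big)\prod_{l=0\text{ or }l>i}\chi\Big(\frac{|x_l|^2}{R_i^2}\Big).$$
This function is supported in the tube
$$\mathcal T_i=\{|x_l-z_l|\le2w_i\text{ for }1\le l\le i,\ \ |x_l|\le2R_i\text{ for all other }l\}.$$

Let $\mathcal D_i\supset\mathcal T_i$ be the set obtained by relaxing the constraint on $x_i$ to $|x_i-z_i|\le R$. For $i\ge2$, the choice of radii gives $\mathcal D_i\subset\mathcal T_{i-1}$ and $\psi_1=\dots=\psi_{i-1}=1$ on $\mathcal D_i$. On $\mathcal D_1$ we have $R\le|x|\le CR$.

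Choose $H\ge0$ such that $\theta:=e^H(w/R)^k\le1$, and let $\tau=e^Hw^2n^2$. Define
$$\mu_i=e^{H(\psi_1+\dots+\psi_i)}\pi_\nu,\qquad \mu_0=\pi_\nu.$$
The target $\pi^z\propto\mu_j$ has potential $(d+\nu)\log\langle x\rangle-H\sum_i\psi_i$.

**Lemma A.2.** *For large $R$, the target $\pi^z$ satisfies Assumption 2.1 with $B$ independent of $R$ and $z$. Moreover, $\pi_\nu\le2\pi^z$ and $\pi^z(\mathcal T_j)\ge c\,\theta^jR^{-\nu}$. For all bounded $f\in C^1$,*
$$\operatorname{Var}_{\pi^z}f\le C\operatorname{Var}_{\pi_\nu}f+C\min\Big\{\tau\int_{\mathcal D_1}|\nabla f|^2d\pi^z,\ \ \theta R^{-\nu}(\operatorname{osc}f)^2\Big\}.\tag{3}$$

*Proof.* Since $H\le kn$, the perturbation has gradient $O(H/w)=O(R^{-\gamma})$ and Hessian $O(H/w^2)=O(R^{-2\gamma})$. It is supported where $|x|\asymp R$, so the derivative bounds hold.

On $\mathcal D_1$ we have $\pi_\nu\asymp R^{-d-\nu}$. Both $\mathcal T_i$ and $\{\psi_i=1\}$ have volume of order $w^{ik}R^{d-ik}$. Hence $\mu_i(\mathcal T_i)\asymp\theta^iR^{-\nu}$ and $\mu_j(\mathcal T_1)\le C\theta R^{-\nu}$. The total mass of $\mu_j$ therefore lies in $[1,2]$. This gives the tail bound, the warm start and the lower bound on $\pi^z(\mathcal T_j)$.

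Put $g=f-\pi_\nu(f)$, so that $\operatorname{Var}_{\pi^z}f\le\int g^2d\mu_j$. Splitting this integral along $\mathcal T_1$ gives the second bound in (3). For the first bound, we claim that every $u\in C^1(\mathbb R^k)$ satisfies
$$\int_{\mathbb B(z_i,2w_i)}u^2\le Cw^2n^2\int_{\mathbb B(z_i,R)}|\nabla u|^2+C(w/R)^k\int_{\mathbb B(z_i,R)}u^2 .\tag{4}$$

To prove (4), join the two balls by $O(n)$ concentric balls whose consecutive radii differ by a factor of at most 2. Apply the Poincaré inequality on each ball and use $k\ge2$. The averages of $u$ on consecutive balls then differ by at most $Cw^{1-k/2}\|\nabla u\|_{L^2(\mathbb B(z_i,R))}$. Sum these differences. Then apply the Poincaré inequality on the smallest ball, and bound the average on the largest ball by Cauchy–Schwarz.

On $\mathcal D_i$, the density of $\mu_{i-1}$ is within constant factors of $e^{(i-1)H}R^{-d-\nu}$. Also $\mu_i\le e^H\mu_{i-1}$, and $\mu_i=\mu_{i-1}$ outside $\mathcal T_i$. Apply (4) to $g$ in the variable $x_i$ and integrate over the other variables:
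$$\int g^2d\mu_i\le(1+C\theta)\int g^2d\mu_{i-1}+C\tau\int_{\mathcal D_i}|\nabla f|^2d\mu_{i-1}.$$
Iterating over $i$ and using $\mu_{i-1}\le\mu_j\le2\pi^z$ completes the proof. ∎

### A.2 Proof of Theorem 2.1

**Lemma A.3.** *Let $P$ be the probability that an algorithm run on $\pi^z$ outputs a point of $\mathcal T_j$, averaged over $z\in\mathcal Z^j$.*

*(a) If $j=1$ and the expected number of queries on $\pi_\nu$ is at most $q$, then $P\le(q+1)/N$.*

*(b) If the algorithm has fixed budget $q$, then $P\le((q+1)/N)^j$.*

*Proof.* Treat the output as a final query. Fix the random seed, including the samples from $\rho_0=\pi_\nu$. The seed does not depend on $z$.

(a) The run on $\pi^z$ agrees with the run on $\pi_\nu$ until it first queries the tube of $z$. The $N$ tubes are disjoint. So the number of successful $z$ is at most the number of queries in the run on $\pi_\nu$, including the output. Take expectations.

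(b) For a successful $z$, let $t_i\in\{1,\dots,q+1\}$ be the index of the first query in $\mathcal T_i$. The answers before time $t_i$ depend only on $z_1,\dots,z_{i-1}$. These values and $t_i$ therefore determine the $t_i$-th query point. That point determines $z_i$, because $\mathcal Z$ is separated. By induction, $(t_1,\dots,t_j)$ determines $z$. So at most $(q+1)^j$ values of $z$ succeed. ∎

In each case below, we choose $R$ so that the mass bound $c\,\theta^jR^{-\nu}$ of Lemma A.2 equals $2\varepsilon$. Accuracy then forces $P\ge\varepsilon$. The base density $\pi_\nu$ belongs to both classes once $B$ is large.

*Parts 1 and 2.* Take $k=2$ and $\theta=n^{-2}$. Then $e^H=R^p/n^4\ge1$ and $\tau=R^2$. Since $\langle x\rangle\ge R$ on $\mathcal D_1$, inequality (3) and inequality (1) for $\pi_\nu$ show that $\pi^z\in\mathcal P_{\nu,\gamma}(B)$.

Here $R=\tilde\Theta(\varepsilon^{-1/\nu})$ and $N=\tilde\Theta(\varepsilon^{-p/\nu})$. With $j=1$, Lemma A.3(a) gives $q+1\ge\varepsilon N$. With $j=\lfloor d/2\rfloor$, Lemma A.3(b) gives $q+1\ge\varepsilon^{1/j}N$.

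*Part 3.* Take $\gamma=0$, $j=1$, $k=d$ and
$$\theta=(R^{2-d}n^{d-4})^{\nu/(\nu+2)}.$$
For large $R$ we have $\theta\le1$ and $H\ge0$. With $m=\theta R^{-\nu}$, this choice gives $\tau=m^{-2/\nu}$.

By Lemma A.1, $\pi_\nu$ satisfies (2). Given $r\in(0,1)$, apply that inequality with parameter $r/(2C)$ to the first term of (3). If $r\ge2Cm$, use the second entry of the minimum. Otherwise use the first entry, together with $\tau\le(2C/r)^{2/\nu}$. This shows that $\pi^z\in\mathcal P^{\rm weak}_\nu(B)$.

Finally, $\varepsilon=\tilde\Theta(R^{-\nu(d+\nu)/(\nu+2)})$ and $N=\tilde\Theta(R^d)$. Therefore
$$q+1\ge\varepsilon N=\tilde\Theta\big(\varepsilon^{-2/\nu+(\nu+2)/(d+\nu)}\big).\qquad∎$$

### A.3 Proof of Theorem 2.2

Here constants depend only on $\alpha$.

*The family.* Let $\mathcal Z$ be a maximal subset of $\mathbb B(0,8)$ with pairwise distances greater than 4. Comparing volumes gives $|\mathcal Z|\ge2^d$. For $z\in\mathcal Z$, let
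$$\pi^z=\tfrac12e^{H_z\chi(|x-z|^2)}\pi_\alpha,$$
where $H_z>0$ is chosen so that the total mass is 1. Then $\pi_\alpha\le2\pi^z$ and $\pi^z(\mathbb B(z,2))\ge1/2$. Moreover,
$$\pi_\alpha(\mathbb B(z,1))\ge\frac{\Gamma((d+\alpha)/2)}{\Gamma(\alpha/2)\Gamma(d/2+1)}\,82^{-(d+\alpha)/2}\ge e^{-Cd}.$$
Hence $H_z\le Cd$, which gives the derivative bounds.

*The fractional inequality.* Let $\mathcal G(x)=\int(f(u)-f(x))^2\ell(u-x)\,du$, and assume $\pi^z(\mathcal G)<\infty$. If $|u|\ge d|x|$, then $|u-x|\le(1+1/d)|u|$, so
$$\ell(u)\le e^2\ell(u-x).\tag{5}$$
Let $\Lambda=\int_{|u|\ge10d^2}\ell(u)\,du$. Polar coordinates give $\Lambda\ge cd^{-2\alpha}$. Let $a$ be the $\ell$-weighted average of $f$ over $\{|u|\ge10d^2\}$. By Jensen's inequality and (5),
$$(f(x)-a)^2\le e^2\mathcal G(x)/\Lambda\qquad\text{for }|x|\le10d.\tag{6}$$

For $|u|>10d$ and $|x|\le10$, the explicit normalization of $\pi_\alpha$ and (5) give $\pi^z(u)\le C\ell(u)\le Ce^2\ell(u-x)$. Combining this with (6),
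$$\int_{|u|>10d}(f(u)-a)^2\pi^z(du)\le C(1+\Lambda^{-1})\,\mathcal G(x)\qquad\text{for }|x|\le10.$$
Average this over $\pi^z$ conditioned on $\mathbb B(0,10)$, a set of mass at least $1/2$. Adding the integral of (6) gives $\operatorname{Var}_{\pi^z}f\le Cd^{2\alpha}\pi^z(\mathcal G)$.

*The query bound.* Suppose the expected cost is $q$. With probability at least $\frac12-\frac14-\frac18=\frac18$, the algorithm makes at most $8q$ queries and outputs a point of $\mathbb B(z,2)$. These balls are disjoint, and outside its ball each potential equals that of $\pi_\alpha$. The counting argument of Lemma A.3(b) with $j=1$ gives $(8q+1)/2^d\ge1/8$. ∎

## Appendix B. Proofs for the Clocked Proximal Sampler

In B.1–B.3, $C$ denotes an absolute constant. In the proof of Proposition 3.1 it does not depend on $\delta$.

### B.1 Preliminaries

**Lemma B.1.** *If $|y-x|_x\le1/2$, then $\frac12G(x)\preceq G(y)\preceq2G(x)$.*

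*Proof.* Let $u=y-x\ne0$ and $a(t)=|u|_{x+tu}$. Assumption 3.1 gives $|(a^2)'|\le a^3$, so $|(1/a)'|\le1/2$. Hence $a\le2/3$ on $[0,1]$. For any $v\neq0$, the derivative of $\log|v|^2_{x+tu}$ is at most $a(t)$ in absolute value. Since $e^{2/3}<2$, the claim follows. ∎

Let $m(y)=\int\pi(x)J(x,y)\,dx$. For bounded measurable $f$, define
$$\mathcal Lf(x)=\int J(x,y)\kappa(y)\big(\pi_y(f)-f(x)\big)\,dy,\qquad \mathcal E(f)=\int m(y)\kappa(y)\operatorname{Var}_{\pi_y}(f)\,dy .$$
The operator $\mathcal L$ is the generator of Algorithm 1. On the support of $J$ we have $|y-x|_x\le2\delta$, so $\kappa(y)/\kappa(x)\in[1/2,2]$. Hence $|\mathcal Lf|\le4\kappa\|f\|_\infty$, which is $\pi$-integrable. By Fubini's theorem,
$$\pi(f_1\mathcal Lf_2)=-\int m(y)\kappa(y)\operatorname{Cov}_{\pi_y}(f_1,f_2)\,dy .\tag{7}$$

**Lemma B.2.** *For all bounded measurable $f$, we have $\operatorname{Var}_\pi f\le C\mathcal E(f)+2r(\operatorname{osc}f)^2$.*

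*Proof.* We first bound the Fisher information of $J(x,\cdot)$. Fix $x$ and a direction $e$ with $|e|_x=1$. Set
$$y=x+\sqrt h\,G^{-1/2}\xi,\qquad \tilde e=G^{1/2}e,\qquad A=G^{-1/2}DG[e]\,G^{-1/2}.$$
Then $|\tilde e|=1$ and $\|A\|\le1$. The derivative of $\Delta$ with respect to $x$ in direction $e$ is
$$\Delta'=-2\sqrt h\,\langle\tilde e,\xi\rangle+h\,\xi^\top A\xi .$$
Where $J>0$, the score $s=D_x\log J(x,y)[e]$ equals
$$s=\Big(\frac{\langle\tilde e,\xi\rangle}{\sqrt h}-\frac{\xi^\top A\xi-\operatorname{tr}A}2\Big)+\frac{2\chi'}{\delta^2\chi}\,\Delta',$$
with $\chi$ and $\chi'$ evaluated at $\Delta/\delta^2$.

The density of $\xi$ relative to the standard Gaussian is $\chi^2/Z\le2$. Under the Gaussian, the bracket has second moment at most $1/h+d/2$. In the second moment of the last term, the factors $\chi^2$ cancel, and $|\Delta'|\le5\delta$ on the support. So that term contributes at most $C/\delta^2$. As $\delta$ is an absolute constant, $\int Js^2\,dy\le Cd$.

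Now define
$$F(x)=\int J(x,y)\pi_y(f)\,dy,\qquad \mathcal G(x)=\int J(x,y)\big(\pi_y(f)-f(x)\big)^2dy .$$
The kernel $J$ is $C^1$ in $x$, with locally uniformly compact support in $y$. So $F\in C^1$, and $\operatorname{osc}F\le\operatorname{osc}f$. Since $\int Js\,dy=0$,
$$DF(x)[e]=\int J(x,y)\,s\,\big(\pi_y(f)-f(x)\big)\,dy .$$
Cauchy–Schwarz gives $|\nabla F|_{x,*}^2\le Cd\,\mathcal G$, and Jensen's inequality gives $(F-f)^2\le\mathcal G$. Applying Assumption 3.2 to $F$ and using $\kappa\ge1$,
$$\operatorname{Var}_\pi f\le2\pi(\mathcal G)+2\operatorname{Var}_\pi F\le C\pi(\kappa\mathcal G)+2r(\operatorname{osc}f)^2 .$$
Finally, $\kappa(x)\le2\kappa(y)$ on the support of $J$, so $\pi(\kappa\mathcal G)\le2\mathcal E(f)$. ∎

### B.2 Proof of Theorem 3.1

Let $P_t$ be the semigroup of the jump process, killed at its explosion time. Conditioning on the first ring of the clock gives the backward equation $\partial_tP_tf(x)=\mathcal LP_tf(x)$ for bounded $f$. The right side is dominated by $4\kappa\|f\|_\infty$, so we may differentiate under $\pi$.

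By (7), $\pi(P_tf)$ is constant in $t$. Taking $f=1$ shows that the process does not explode from $\pi$-almost every starting point. Again by (7), $\pi(P_sf_1\cdot P_{t-s}f_2)$ is constant in $s$, so $P_t$ is symmetric. With $f_0=\rho_0/\pi\in[0,M]$, it follows that $\rho_t/\pi=P_tf_0\le M$.

For $f$ with values in $[0,1]$, let $v(t)=\operatorname{Var}_\pi(P_tf)$. Lemma B.2 gives $v'=-2\mathcal E(P_tf)\le-2c(v-2r)$, so
$$v(t)\le e^{-2ct}v(0)+2r,\qquad v(0)\le1/4 .\tag{8}$$
Taking $f=f_0/M$ gives the $\chi^2$ bound. For a measurable set $E$, symmetry gives
$$\rho_T(E)-\pi(E)=\operatorname{Cov}_\pi\big(P_{T/2}f_0,\ P_{T/2}\mathbf 1_E\big).$$
Apply Cauchy–Schwarz, and then (8) to both factors, to obtain the total variation bound.

The clock rings with intensity $2\kappa(X_t)$, and $\rho_t\le M\pi$. This gives the bound on the number of steps. ∎

### B.3 Proofs of Proposition 3.1 and Theorem 3.2

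*Proof of Proposition 3.1.* Assumption 3.1 is invariant under affine changes of coordinates, so we may assume $y=0$ and $G(0)=I$. Then
$$\pi_y(u)\propto e^{-|u|^2/2h-W(u)}\,\chi\big(\Delta(u,0)/\delta^2\big)^2,$$
$$W(u)=V(u)-\tfrac12\log\det G(u)+\frac{u^\top(G(u)-I)u}{2h}.$$
By Lemma B.1, the cutoff factor vanishes unless $|u|\le3\delta$, and it equals 1 if $|u|^2\le\delta^2/2$.

On $\mathbb B(0,6\delta)$, Lemma B.1 and Assumption 3.1 give
$$\|DG[e]\|\le3|e|,\qquad \|D^2G[e,e]\|\le4|e|^2,\qquad \|G(u)-I\|\le3|u|.$$
On this ball, the gradients and Hessians of $V$ and $\log\det G$ have norm at most $Cd=C\delta^3/h$. The function $u^\top(G(u)-I)u$ has gradient $O(\delta^2)$ and Hessian $O(\delta)$. Therefore
$$|\nabla W|\le C\delta^2/h,\qquad\|\nabla^2W\|\le C\delta/h\qquad\text{on }\mathbb B(0,6\delta).$$

Let $\phi(u)=\chi(|u|^2/9\delta^2)\,u$. This map is the identity on $\mathbb B(0,3\delta)$ and takes values in $\mathbb B(0,6\delta)$. It satisfies $\|D\phi\|\le C$ and $|D^2\phi[e,e]|\le C|e|^2/\delta$. By the chain rule, $W\circ\phi$ obeys the last display on all of $\mathbb R^d$, with a larger $C$.

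Put $U(u)=|u|^2/2h+W(\phi(u))$. For small $\delta$,
$$\frac2{3h}I\preceq\nabla^2U\preceq\frac4{3h}I,\qquad h|\nabla U(0)|^2\le C\delta d\le d/2 .$$
So $U$ is standard in the variable $u/\sqrt{3h/4}$. One query at $\phi(u)$ evaluates $U$ and $\nabla U$.

Draw $u$ from the density proportional to $e^{-U}$, and accept it with probability $\chi(\Delta(u,0)/\delta^2)^2$. Since $\phi(u)=u$ wherever this probability is positive, the accepted point has law $\pi_y$.

The identity $\mathbb E\langle u,\nabla U\rangle=d$ gives $\mathbb E|u|^2\le\delta^3+C\delta^2\,\mathbb E|u|$. Hence $\mathbb E|u|^2\le3\delta^3$ for small $\delta$. By Markov's inequality, the rejection probability is at most $6\delta\le1/2$. ∎

*Proof of Theorem 3.2.* With exact samples from standard densities, Theorem 3.1 gives error at most $\varepsilon/2$. By Proposition 3.1, the expected number of such samples is at most $4S$. Note that $S\ge T\ge1$.

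Let $N_*=\lceil16S/\varepsilon\rceil$. Use a log-concave sampler of accuracy $N_*^{-2}$, and return an arbitrary point if more than $N_*$ calls are needed. Couple this run with the exact run, call by call. The exact run exceeds the cap with probability at most $\varepsilon/4$. The two runs disagree within the cap with probability at most $1/N_*\le\varepsilon/4$. So the total error is at most $\varepsilon$.

The expected number of calls is at most $4S+N_*\cdot(1/N_*)=4S+1$. Given the past, each call has expected cost at most $Q(d,N_*^{-2})$.

If $\kappa\le K$, the number of rings is dominated by a Poisson variable of mean $2KT$. The numbers of calls per ring are dominated by independent geometric variables of mean 2. Since $T\ge\log(1/\varepsilon)$, a Chernoff bound shows that the exact run exceeds $N_*=\lceil CKT\rceil$ calls with probability at most $\varepsilon/4$. Use this cap and a fixed-budget subroutine of accuracy $\varepsilon/(4N_*)$. ∎

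### B.4 Proof of Corollary 3.1

Take $G=K\langle x\rangle^{-2\gamma}I$ with $K=10B^2$. Direct differentiation gives
$$\pm DG[u]\preceq\frac{2|u|}{\langle x\rangle}G,\qquad \pm D^2G[u,u]\preceq\frac{10|u|^2}{\langle x\rangle^{2}}G .$$
Together with Assumption 2.1, this verifies Assumption 3.1.

For the weighted class, let $R=(656B^2M/\varepsilon)^{1/\nu}$ and
$$\kappa(x)=4dKB\min\{\langle x\rangle,\sqrt5R\}^p .$$
If $|y-x|_x\le1/10$, then $|y-x|\le\langle x\rangle/10$, so $\kappa$ varies slowly. By Lemma A.1, Assumption 3.2 holds with $r=\varepsilon/(8M)$. Up to factors polynomial in $d$ and $B$, the tail bound gives
$$\sup\kappa\lesssim R^p,\qquad\pi(\kappa)\lesssim1+\int_1^{3R}t^{p-1-\nu}dt\lesssim R^{\max\{p-\nu,0\}}(1+\log R).$$
Theorem 3.2 now gives parts 1 and 2. For part 3, take $\gamma=0$, $r=\varepsilon/(8M)$ and the constant clock $\kappa=dKBr^{-2/\nu}$. ∎

### B.5 Proof of Proposition 3.2

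Take $G=KI$ and $\kappa=\Lambda\langle x\rangle^2$ with $\Lambda=dKB$, where $K\ge10B^2$ is a sufficiently large polynomial in $d$ and $B$. Assumptions 3.1 and 3.2 hold with $r=0$.

The ball of radius $(2B)^{1/\nu}$ has mass at least $1/2$, and $V$ is $B$-Lipschitz. So the uniform start has $\log M=\mathrm{poly}(d,B)$. It remains to bound $\int_0^T\mathbb E\kappa(X_t)\,dt$.

Here $J(x,y)=J_0(y-x)$, where $J_0$ is radial and supported in the ball of radius $a=2\delta/\sqrt K$. Its variance per coordinate is $v\ge h/(2K)$. Define
$$\tilde J(u)=\int_{|u|}^\infty tJ_0(t)\,dt,$$
so that $\nabla\tilde J=-uJ_0$ and $\int\tilde J=v$. For $X'\sim\pi_y$, integration by parts gives
$$\mathbb E[X'-y]=-\frac{\int\tilde J(u)\,\nabla V(y+u)\,e^{-V(y+u)}du}{\int J_0(u)\,e^{-V(y+u)}du}.$$

Let $\omega=aB$. On the support of $J_0$ we have $|V(y+u)-V(y)|\le\omega$. If $|y|\ge B+a$, we also have $\langle y,\nabla V(y+u)\rangle\ge d+\nu-\omega$. For such $y$,
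$$\mathbb E|X'|^2-|y|^2\le v\big(de^{2\omega}-2(d+\nu-\omega)e^{-2\omega}\big)\le-(d+\nu+2)\,v .$$
The last step holds because $\nu>2$ and $K$ is large. For $|y|<B+a$, the same formula bounds the left side by $ve^{2\omega}(2B|y|+d)$.

For the forward step $y=x+u$ with $u\sim J_0$, we have $\mathbb E\langle y\rangle^2\ge\langle x\rangle^2$ and
$$\mathbb E\big[\langle y\rangle^2(|y|^2-|x|^2)\big]=dv\langle x\rangle^2+4v|x|^2+\mathbb E|u|^4\le v\big((d+4)\langle x\rangle^2+da^2\big).$$
Adding the two steps gives
$$\mathcal L|x|^2\le-(\nu-2)\,v\,\kappa(x)+v\Lambda P,\qquad P=\mathrm{poly}(d,B).$$

The jumps are bounded and the rates are locally bounded. We may therefore apply Dynkin's formula up to the exit time from a large ball, and let its radius tend to infinity. This yields
$$\int_0^T\mathbb E\kappa(X_t)\,dt\le\frac{v^{-1}\,\mathbb E|X_0|^2+\Lambda PT}{\nu-2}=\mathrm{poly}\big(d,B,\log(1/\varepsilon)\big).$$
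Theorem 3.2 completes the proof. ∎
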